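# An elementary proof of intensional full abstraction for the sheaf model of π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhart, Hirschowitz and Seiller interpret π-calculus processes as sheaves on sites of string diagrams, and prove this interpretation intensionally fully abstract for fair testing equivalence. Their proof goes through the theory of playgrounds. We give a short proof of the same theorem, for the same model, from the definitions alone. The agents of a trace form a forest, a behaviour is also a forest, and a state of a behaviour over a trace is a morphism from the first forest to the second. We thereby obtain the categories of traces without any fibration, and reduce the theorem to one weak bisimulation with four cases.

**Key words:** π-calculus; presheaf semantics; game semantics; fair testing; full abstraction.

## 1. Introduction

### 1.1. The sheaf model

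Eberhart, Hirschowitz and Seiller [4, 5] describe the π-calculus as a game between many agents. A *position* records which agents know which channels. A *trace* is a string diagram, obtained by gluing atomic actions onto a position. A *view* is a trace that follows a single agent.

Processes are interpreted as *behaviours*, i.e., presheaves on views. Right Kan extension turns a behaviour into a sheaf on traces, whose elements are called *states*. Fair testing [1, 11] then has a semantic counterpart: a behaviour passes a test when every state of the combined system can be extended to one that has signalled success.

### 1.2. Main result

The main theorem of [5], our Theorem 4.8, says that the interpretation is *intensionally fully abstract*. This means that it preserves and reflects fair testing equivalence, and that every behaviour is equivalent to the interpretation of a process.

The original proof first shows that traces form a *playground* in the sense of Hirschowitz [8]. This takes a factorisation system, a fibration theorem and a correctness criterion for diagrams [5, §§4–5]. It then applies the calculus of residuals of [8], passes through three intermediate transition systems [5, §7], and ends with a long case analysis [5, Appendix A].

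### 1.3. Contributions

We replace this development with three observations.

First, if one ignores channels and synchronisation links, a trace is a forest of agents. A greedy construction on this forest shows that morphisms of traces are just maps of presheaves (Proposition 3.7). No fibration is needed to compose them.

Second, the views of a trace are the vertices of its forest. The right Kan extension is therefore a set of forest morphisms (Proposition 4.3), and extending a state by an action amounts to choosing one or two children in a forest.

Third, the nodes of any behaviour can be labelled with processes that describe them. We call such a labelling a *reading*, and interpretations of processes have an obvious one. One lemma about readings (Lemma 5.5) gives preservation, reflection and definability together.

We take only definitions from [5], and recall all those we use. Beyond basic facts on presheaves, the only external result needed is the limit formula for right Kan extensions. We do not reprove that traces form a playground, which is a separate result of [5].

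### 1.4. Related work

The model and the theorem are due to [4, 5], and we know of no other proof. Eberhart and Hirschowitz [3] later derived the fibration property for a general class of games. That work addresses the construction of categories of traces, which is only the first stage of the argument.

Several of our ingredients have precedents. The identification of presheaves on words with forests goes back to Joyal, Nielsen and Winskel [10]. Hirschowitz and Pous [9] use it for CCS, and they take maps of diagrams as the morphisms between plays. A similar description appears in Eberhart and Hirschowitz's treatment of Hyland–Ong games [2]. Proposition 3.7 shows directly that the categories of [5] are of this kind. Relating labelled diagrams to transition sequences is also familiar from the processes of Petri nets [6].

On the syntactic side, clause (S) of Definition 5.3 is the map $\zeta$ of [5, §7.3]. The use of internal choice for behaviours with several initial states, and of a tick for those with none, comes from [5, §7.1]. Our handling of parallel composition is an instance of standard confluence [7] and up-to [12] techniques.

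### 1.5. Plan

Section 2 recalls the calculus and proves two syntactic lemmas. Section 3 studies traces and their morphisms. Section 4 describes the model in terms of forests and states the theorem, which is proved in Section 5.

## 2. Notation and preliminaries

We fix notation in Section 2.1 and recall the calculus of [5] in Section 2.2. Section 2.3 contains the two facts about fair testing that we need.

### 2.1. Basic notation and labelled transition systems

We write $n$ for $\{1,\dots,n\}$. Presheaves take values in the category of finite subsets of $\mathbb N$, which is equivalent to that of finite sets. The action of a morphism $f$ on an element $x$ is written $x\cdot f$. Objects are identified with representable presheaves, and elements with maps out of representables.

Our transition systems have two labels, the silent label $\tau$ and the tick $\heartsuit$. We write $x\Rightarrow x'$ for a finite, possibly empty, sequence of silent transitions, and $\approx$ for weak bisimilarity.

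**Definition 2.1.** A vertex $x$ of a transition system is *live* if $x\Rightarrow x'\xrightarrow{\heartsuit}x''$ for some $x',x''$. We write $x\in\bot$ if every $x'$ with $x\Rightarrow x'$ is live.

If $x\approx y$, then $x$ is live iff $y$ is, and each silent derivative of one is weakly bisimilar to a silent derivative of the other. Hence $\bot$ is invariant under $\approx$.

### 2.2. A π-calculus

*Processes* are the possibly infinite terms of the grammar
$$P,Q::=\textstyle\sum_{i\in N}g_i.P_i\ \ \big|\ \ (P\mid Q),\qquad\quad g::=\tau\ \big|\ \heartsuit\ \big|\ \nu c\ \big|\ a(c)\ \big|\ \bar a\langle d\rangle .$$
Sums are finite, and $0$ is the empty sum. The prefixes $\nu c$ and $a(c)$ bind $c$, and terms are taken up to renaming of bound channels. A process is *over* a finite set $\gamma\subseteq\mathbb N$ if its free channels lie in $\gamma$. Capture-avoiding substitution is written $P[f]$.

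A *configuration* $\langle\gamma\,\|\,\Delta\rangle$ over $\gamma$ consists of $\gamma$ and a finite multiset $\Delta$ of processes over $\gamma$. Its transitions are as follows, where $g.P+R$ stands for any sum with a summand $g.P$:
$$
\begin{aligned}
\langle\gamma\,\|\,\Delta,\ P\mid Q\rangle&\xrightarrow{\tau}\langle\gamma\,\|\,\Delta,P,Q\rangle\\
\langle\gamma\,\|\,\Delta,\ \ell.P+R\rangle&\xrightarrow{\ell}\langle\gamma\,\|\,\Delta,P\rangle&&(\ell\in\{\tau,\heartsuit\})\\
\langle\gamma\,\|\,\Delta,\ \nu c.P+R\rangle&\xrightarrow{\tau}\langle\gamma\cup\{c\}\,\|\,\Delta,P\rangle&&(c\notin\gamma)\\
\langle\gamma\,\|\,\Delta,\ a(c).P+R,\ \bar a\langle d\rangle.Q+R'\rangle&\xrightarrow{\tau}\langle\gamma\,\|\,\Delta,P[c\mapsto d],Q\rangle .
\end{aligned}
$$
We omit the silent identity transitions of [5], which do not affect $\Rightarrow$. Transitions by the first rule are called *heating* and written $\leadsto$.

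### 2.3. Fair testing equivalence

Let $\langle\gamma\,\|\,\Delta\rangle\mathbin{@}\langle\gamma\,\|\,\Delta'\rangle=\langle\gamma\,\|\,\Delta,\Delta'\rangle$.

**Definition 2.2.** Two configurations are *fair testing equivalent*, written $C_1\sim C_2$, if they are over the same $\gamma$ and, for all $D$ over $\gamma$, we have $C_1\mathbin{@}D\in\bot$ iff $C_2\mathbin{@}D\in\bot$.

**Lemma 2.3 (Heating).** *Let $C\leadsto^*D$ and $C\xrightarrow{\ell}C'$. Then either $\ell=\tau$ and $C'\leadsto^*D$, or there is a transition $D\xrightarrow{\ell}D'$ with $C'\leadsto^*D'$. In particular, $C\approx D$.*

*Proof.* We use induction on the number of heating steps, the case of none being trivial. Let $C\leadsto C_1\leadsto^*D$, the first step heating an occurrence of $P\mid Q$. If the given transition involves this occurrence, then it is that very step, and $C'=C_1$. Otherwise the two steps commute, so $C_1\xrightarrow{\ell}C_1'$ with $C'\leadsto C_1'$, and the induction hypothesis applies.

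Conversely, $C$ can match any transition of $D$ by first heating to $D$. So $\leadsto^*$ is a weak bisimulation. ∎

For $C=\langle\gamma\,\|\,P_1,\dots,P_N\rangle$, let $Q_C=P_1\mid(P_2\mid\cdots(P_N\mid0))$. Since $0$ takes part in no transition, the lemma gives, for all $D$ over $\gamma$,
$$\langle\gamma\,\|\,Q_C\rangle\mathbin{@}D\approx C\mathbin{@}D.\tag{2.1}$$

**Lemma 2.4 (Choice).** *For any finite set $K$ of configurations over $\gamma$, there is a process $P$ over $\gamma$ such that, for all $D$ over $\gamma$,*
$$\langle\gamma\,\|\,P\rangle\mathbin{@}D\in\bot\quad\text{iff}\quad C\mathbin{@}D\in\bot\ \text{ for all }C\in K.$$

*Proof.* If $K$ is empty, take $P=\heartsuit.0$. Silent transitions leave it untouched, so the left-hand side always holds.

Otherwise take $P=\sum_{C\in K}\tau.Q_C$. The forward implication follows from (2.1), because $\bot$ is closed under silent transitions. For the converse, let $\langle\gamma\,\|\,P\rangle\mathbin{@}D\Rightarrow E$. Prolonging this sequence by one step if necessary, we reach some $E'$ by a silent sequence in which $P$ fires a summand $\tau.Q_C$. That step involves no other process, so it can be moved to the front. Thus $\langle\gamma\,\|\,Q_C\rangle\mathbin{@}D\Rightarrow E'$. By (2.1) and the hypothesis, $E'$ is live, and hence so is $E$. ∎

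## 3. Traces as forests

Section 3.1 recalls the traces of [5, §3]. We extract a forest from each trace in Section 3.2, and use it in Section 3.3 to describe morphisms of traces.

### 3.1. String diagrams, actions and traces

The *basic sorts* of arity $n$ are
$$\tau_n,\quad\heartsuit_n,\quad\nu_n,\quad\iota_{n,i},\quad o_{n,j,k},\quad\pi^l_n,\quad\pi^r_n\qquad(i,j,k\in n).$$
They stand for a silent step, a tick, channel creation, input on the $i$th channel, output of the $k$th channel on the $j$th, and the two halves of a fork. For such a sort $b$, let $n_b=n+1$ if $b$ is $\nu_n$ or $\iota_{n,i}$, and $n_b=n$ otherwise.

**Definition 3.1.** The category $\mathbb C$ has as objects $\star$, the $[n]$ for $n\in\mathbb N$, the basic sorts, the *fork* sorts $\pi_n$, and the *synchronisation* sorts $\tau_{n,i,m,j,k}$ for $i\in n$ and $j,k\in m$. It is generated by
$$s_1,\dots,s_n\colon\star\to[n],\qquad[n]\xrightarrow{t}b\xleftarrow{s}[n_b],\qquad\pi^l_n\xrightarrow{l}\pi_n\xleftarrow{r}\pi^r_n,\qquad\iota_{n,i}\xrightarrow{\rho}\tau_{n,i,m,j,k}\xleftarrow{\epsilon}o_{m,j,k},$$
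for $b$ basic of arity $n$, subject to
$$ss_a=ts_a\ \ (a\in n),\qquad lt=rt,\qquad\rho ts_i=\epsilon ts_j,\qquad\rho ss_{n+1}=\epsilon ss_k.$$

Basic, fork and synchronisation sorts are the *action sorts*. All but the synchronisations are called *unary*.

Let $U$ be a presheaf on $\mathbb C$ with finitely many elements. Its elements over $\star$ are *channels*, those over $[n]$ are *agents* of arity $n$, and those over action sorts are *events*. An agent $x$ has a list of channels $\vec x\colon n\to U(\star)$, given by $\vec x(a)=x\cdot s_a$. An event $e$ of basic sort $b$ is called an *edge* and drawn as $e\cdot t\xrightarrow{b}e\cdot s$. Agents and edges form a labelled graph $F(U)$.

A *position* is such a presheaf with no events. A map is *1-injective* if it is injective on agents and on events. It may identify channels.

The representable on an action sort $\mu$ is read off from Definition 3.1.

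- If $\mu$ is basic, it has one edge $x\xrightarrow{\mu}x'$. The list $\vec x'$ is $\vec x$, followed by one further channel if $\mu$ is $\nu_n$ or $\iota_{n,i}$.
- If $\mu=\pi_n$, it has one fork event, whose faces are edges $x\xrightarrow{\pi^l_n}x'$ and $x\xrightarrow{\pi^r_n}x''$. The three agents have the same list of channels.
- If $\mu=\tau_{n,i,m,j,k}$, it has one synchronisation event, whose faces are edges $x\xrightarrow{\iota_{n,i}}x'$ and $y\xrightarrow{o_{m,j,k}}y'$. Here $\vec x(i)=\vec y(j)$, $\ \vec x'=(\vec x,\vec y(k))$ and $\vec y'=\vec y$.

Let $X_\mu$ and $Y_\mu$ be the subpresheaves generated by the unprimed and the primed agents, respectively. An event $\mu\to U$ *starts at* the images of the unprimed agents. If $\mu$ is unary of arity $n$, then $X_\mu=[n]$.

**Definition 3.2.** The *seed* of $\mu$ is the cospan $Y_\mu\hookrightarrow\mu\hookleftarrow X_\mu$. Let $I$ consist of the channels of $X_\mu$. An *action* of sort $\mu$ is a cospan
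$$Y_\mu+_IZ\longrightarrow\mu+_IZ\longleftarrow X_\mu+_IZ$$
induced by a map from $I$ to a position $Z$.

A *trace* from $X$ to $Y$ is a cospan $Y\to U\leftarrow X$ isomorphic to a finite, possibly empty, composite of actions. Composition is by pushout, and $u\bullet w$ denotes $u$ followed by $w$. We call $X$ the *initial* and $Y$ the *final* position. A *cell* between traces is a triple of 1-injective maps commuting with the legs.

The middle objects of traces $u,v,w$ are written $U,V,W$.

### 3.2. The forest of a trace

Giving an action of sort $\mu$ from a position $Y$ amounts to giving a 1-injective map $X_\mu\to Y$. Indeed, $Z$ is recovered by removing from $Y$ the agents in the image, which we say the action *consumes*.

Let $M$ be such an action and $u$ a trace ending in $Y$. By pasting pushouts, the middle object of $u\bullet M$ is $U+_{X_\mu}\mu$. As $X_\mu\to\mu$ is injective, this is $U$ together with a new copy of each element of $\mu$ outside $X_\mu$. The final position loses the consumed agents, and gains the new agents and the new channel, if any. We say that $M$ *attaches* $\mu$ to $u$.

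**Lemma 3.3.** *Let $Y\to U\leftarrow X$ be a trace.*

1. *Both legs are injective, and $Y$ contains all channels of $U$.*
2. *$F(U)$ is a forest, whose roots are the agents of $X$ and whose leaves are the agents of $Y$.*
3. *An event is determined by its sort and the agents at which it starts. In particular, the edges leaving an agent have distinct labels.*
4. *If an agent $y$ is not a leaf, there is an event $\mathrm{mv}(y)$ of unary sort starting at $y$ such that every event of unary sort starting at $y$ is $\mathrm{mv}(y)$ or one of its faces.*

*Proof.* Points 1 and 2 hold for identity traces and are preserved by attachments, since each consumed leaf receives at least one child and each new agent has exactly one incoming edge.

All events starting at $y$ are created by the unique action that consumes $y$, and an action creates at most one event of each sort. This gives 3. For 4, take the fork event if that action is a fork, and the only edge leaving $y$ otherwise. ∎

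All the notions we use are invariant under isomorphism. We therefore treat the legs of traces as inclusions, and let attached elements carry arbitrary unused names. Traces from $X$ are then obtained from the identity trace on $X$ by successive attachments.

**Definition 3.4.** An *embedding* $u\to u'$ is a map $U\to U'$ that restricts to a 1-injective map between the initial positions.

**Lemma 3.5.** *Embeddings are 1-injective. Cells are exactly the embeddings that send leaves to leaves.*

*Proof.* By Lemma 3.3(2,3), an agent is determined by its root and the labels on the path leading to it. An embedding preserves labels and sends distinct roots to distinct roots, so it is injective on agents. By Lemma 3.3(3), it is then injective on events. The second claim follows by Lemma 3.3(1,2). ∎

### 3.3. Morphisms of traces

The following definition is that of [5, §6.1].

**Definition 3.6.** Let $X$ be a position. An object $(u,h)$ of $\mathbb T_X$ is a trace $u$ with a 1-injective map $h$ from its initial position to $X$.

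A morphism $(u,h)\to(u',h')$ is an equivalence class of pairs $(w,\alpha)$. Here $w$ is a trace from the final position $Z$ of $u$, and $\alpha\colon u\bullet w\to u'$ is a cell with $h'\alpha=h$ on the initial position. The equivalence is generated by identifying $(w,\alpha)$ with $(w',\alpha\circ(u\bullet\theta))$, for each cell $\theta\colon w'\to w$ that is the identity on $Z$.

**Proposition 3.7.** *The map $(w,\alpha)\mapsto\alpha|_U$ induces a bijection between morphisms $(u,h)\to(u',h')$ and embeddings $f\colon u\to u'$ with $h'f=h$ on the initial position.*

*Proof.* The generating identifications do not change $\alpha|_U$, so the map is well defined.

Fix an embedding $f$. A *completion* of $f$ is a trace $w$ from $Z$ with a map $g\colon W\to U'$ that agrees with $f$ on $Z$ and sends leaves to leaves. By Lemma 3.5 and the universal property of $U+_ZW$, completions correspond to the pairs $(w,\alpha)$ with $\alpha|_U=f$, via $\alpha=[f,g]$. The generating identifications become $(w,g)\equiv(w',g\theta)$. We show that completions exist and are all equivalent.

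*Existence.* Start with the identity trace on $Z$ and $g=f|_Z$. As long as some leaf $y$ is such that $g(y)$ is not a leaf, attach at $y$ the sort of $\mathrm{mv}(g(y))$, and extend $g$ by sending the attached event to $\mathrm{mv}(g(y))$. This extension exists by the universal property of the attachment.

Each step adds an agent, while $[f,g]$ remains an embedding into the finite $U'$. By Lemma 3.5, the procedure stops. It produces a completion $(w_f,g_f)$ built from unary actions. By Lemma 3.3(4), this completion has a lifting property:

> $(*)$ For each agent $y$ of $W_f$, every event of unary sort starting at $g_f(y)$ is the image of an event starting at $y$.

*Uniqueness.* Let $(w,g)$ be any completion. The inclusion $Z\to W$ is an embedding of the identity trace into $w$. Applying the above procedure to it gives a cell $\theta\colon w'\to w$ which is the identity on $Z$, with $w'$ built from unary actions. Replacing $(w,g)$ by $(w',g\theta)$, we may assume that $w$ is built from unary actions.

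We now construct, one attachment at a time, a map $\delta\colon W\to W_f$ which is the identity on $Z$ and satisfies $g_f\delta=g$. Suppose the next action attaches an event $e$ at $y$. Then $g(e)$ starts at $g_f(\delta(y))$. By $(*)$, it is the image of an event starting at $\delta(y)$, and we let $\delta(e)$ be that event.

The map $\delta$ is an embedding. It sends leaves to leaves, because if $\delta(y)$ has a child then so does $g(y)$. Hence $\delta$ is a cell, and $(w,g)\equiv(w_f,g_f)$. ∎

Embeddings compose, so $\mathbb T_X$ is a category.

**Remark 3.8.** This is the composition used in [5]. In a playground, the composite of $(w,\alpha)$ and $(w',\beta)$ is $(w\bullet w'',\beta\circ(\alpha\bullet\theta))$, where $\theta\colon w''\to w'$ is a cell whose initial component is the final component of $\alpha$. The fibration theorem serves to supply $\theta$. Whichever $\theta$ is used, the underlying embedding is $\beta|_{U'}\circ\alpha|_U$, and by Proposition 3.7 this determines the composite.

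Finally, the category $\mathbb T(X)$ has as objects the traces from $X$. Its morphisms are given as in Definition 3.6, except that $\alpha$ must be invertible, and $\alpha$ and $\theta$ must be identities on both the initial and the final position. It maps to $\mathbb T_X$ by $u\mapsto(u,\mathrm{id}_X)$.

## 4. The sheaf model

In Section 4.1 we describe behaviours and their states in terms of forests. Section 4.2 gives the interpretation of π in these terms. Section 4.3 recalls semantic fair testing and states the theorem.

### 4.1. Behaviours and states

**Definition 4.1.** A *view* is a trace from some $[n]$ isomorphic to a possibly empty composite of seeds of basic sorts. Let $\mathbb V_X$ be the full subcategory of $\mathbb T_X$ on views. A *behaviour* on $X$ is a presheaf $B$ of finite sets on $\mathbb V_X$. Its right Kan extension to $\mathbb T_X$ is
$$S_B(u,h)=\lim_{(v,x)\to(u,h)}B(v,x),$$
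where $(v,x)$ ranges over $\mathbb V_X$. Elements of $S_B(u,h)$ are called *states*.

The $S_B$ are the sheaves, or innocent strategies, after which the model is named. The theorem is stated for behaviours, so we will not need the Grothendieck topology.

An *address* on $X$ is a word $\omega=x\,b_1\cdots b_N$ with $N\ge0$. Here $x$ is an agent of $X$ and the $b_i$ are basic sorts, such that $b_1$ has the arity of $x$ and $b_{i+1}$ has arity $n_{b_i}$. Composing the corresponding seeds gives an object $v_\omega$ of $\mathbb V_X$. Every object of $\mathbb V_X$ is isomorphic to one of these.

Given $(u,h)$, the address of an agent $y$ of $U$ is $h(y_0)\,b_1\cdots b_N$, where $y_0$ is the root of $y$ and $b_1,\dots,b_N$ label the path from $y_0$ to $y$. Distinct agents have distinct addresses, by Lemma 3.3(3) and 1-injectivity of $h$.

**Lemma 4.2.** *There is exactly one morphism $v_\omega\to(u,h)$ if $\omega$ is the address of an agent of $U$, and none otherwise.*

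*Proof.* Let $\omega=x\,b_1\cdots b_N$. The middle object of $v_\omega$ consists of the representables $b_1,\dots,b_N$ glued end to end along representable agents (it is a single representable agent if $N=0$). By the Yoneda lemma, a map from it to $U$ is a path in $F(U)$ labelled $b_1,\dots,b_N$. By Proposition 3.7, this map is a morphism of $\mathbb T_X$ exactly when the path begins at a root $y_0$ with $h(y_0)=x$. ∎

In particular, $\mathbb V_X$ is equivalent to the poset of addresses under the prefix order. A behaviour $B$ thus amounts, up to isomorphism, to a labelled forest $F(B)$. Its nodes at address $\omega$ are the elements of $B(v_\omega)$. There is an edge $p\xrightarrow{b}q$ when $q\in B(v_{\omega b})$ restricts to $p\in B(v_\omega)$.

The *arity* of a node at $\omega$ is that of the final agent of $v_\omega$. There are finitely many roots over each agent of $X$, possibly none. Each node has finitely many children, since there are finitely many basic sorts of each arity.

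**Proposition 4.3.** *The states in $S_B(u,h)$ are the label-preserving graph morphisms $\sigma\colon F(U)\to F(B)$ that send each root $y$ to a root over $h(y)$. Morphisms of $\mathbb T_X$ act by precomposition with their underlying embeddings.*

*Proof.* By Lemma 4.2, the limit may be taken over the poset of addresses of agents of $U$. An element of it chooses, for each agent $y$, a node $\sigma(y)$ at the address of $y$, compatibly with taking parents. This is a graph morphism as stated.

The embedding $f$ underlying a morphism of $\mathbb T_X$ preserves addresses. So the restriction of $\sigma$ along that morphism takes the value $\sigma(f(y))$ at $y$. ∎

**Example 4.4** (cf. [5, §7.1]). Let a single nullary agent take a silent step and then fork. Let $F(B)$ have one root with two $\tau_0$-children, each having one left and one right child. There are two states over this trace rather than four, because both halves of the fork must leave from the same node.

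### 4.2. Interpretation of π

Call *guards* the basic sorts other than $\pi^l_n$ and $\pi^r_n$. In a process over $n$, we may name the channel bound by an outermost prefix $n+1$. The guards $\tau_n,\heartsuit_n,\nu_n,\iota_{n,i},o_{n,j,k}$ then correspond exactly to the prefixes
$$\tau,\qquad\heartsuit,\qquad\nu(n+1),\qquad i(n+1),\qquad\bar j\langle k\rangle.$$
So any sum over $n$ may be written $\sum_ib_i.P_i$, with $b_i$ a guard of arity $n$ and $P_i$ over $n_{b_i}$.

**Definition 4.5.** For $P$ over $n$, the tree $[\![P]\!]$ is defined corecursively.

- The root of $[\![\sum_ib_i.P_i]\!]$ has, for each $i$, a $b_i$-edge to the root of a copy of $[\![P_i]\!]$.
- The root of $[\![P\mid Q]\!]$ has a $\pi^l_n$-edge to the root of $[\![P]\!]$ and a $\pi^r_n$-edge to that of $[\![Q]\!]$.

For $C=\langle\gamma\,\|\,P_1,\dots,P_N\rangle$, let $h_\gamma\colon\gamma\to|\gamma|$ be the increasing bijection. Consider the position with channels $\gamma$ and agents $x_1,\dots,x_N$, where $\vec x_i=h_\gamma^{-1}$. Then $[\![C]\!]$ is this position, with the behaviour whose only tree over $x_i$ is $[\![P_i[h_\gamma]]\!]$.

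This is the interpretation of [5, §6.3]. The tuple $\langle b\mapsto B_b\rangle$ used there joins a new root to the roots of each $B_b$ by $b$-edges, and the 'definite sum' merges the roots of several trees. What is written $[\![P]\!]_h$ there is our $[\![P[h]]\!]$.

### 4.3. Semantic fair testing

The *closed-world* sorts are $\tau_n$, $\heartsuit_n$, $\nu_n$, $\pi_n$ and $\tau_{n,i,m,j,k}$. A trace is closed-world if it is a composite of actions of these sorts. It is then *successful* if it contains a tick. For a trace $u$ from $X$, we abbreviate $S_B(u,\mathrm{id}_X)$ to $S_B(u)$.

**Definition 4.6.** We write $B\in\bot\!\!\!\bot_X$ if, for every unsuccessful closed-world trace $u$ from $X$, every $\sigma\in S_B(u)$ has a *successful extension*. The latter consists of a successful closed-world trace $u'$, a morphism $u\to u'$ in $\mathbb T(X)$, and a state $\sigma'\in S_B(u')$ restricting to $\sigma$.

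Let $B$ and $T$ be behaviours on positions $X$ and $Y$ with the same channels $\gamma$. Let $Z$ be the pushout of $X$ and $Y$ over $\gamma$. It has channels $\gamma$, and its agents are the disjoint union of those of $X$ and $Y$. The copairing $[B,T]$ is the behaviour on $Z$ whose forest is the disjoint union of $F(B)$ and $F(T)$.

**Definition 4.7.** The pair $(X,B)$ *should pass* the test $(Y,T)$ if $X(\star)=Y(\star)$ and $[B,T]\in\bot\!\!\!\bot_Z$. We write $(X,B)\sim(X',B')$ if the two pairs should pass the same tests.

We can now state the main theorem of [5, §6.4].

**Theorem 4.8 (Eberhart, Hirschowitz and Seiller).**

1. *For all configurations $C_1$ and $C_2$, we have $C_1\sim C_2$ iff $[\![C_1]\!]\sim[\![C_2]\!]$.*
2. *For every position $X$ and behaviour $B$ on $X$, there is a process $P$ over $X(\star)$ such that $[\![\langle X(\star)\,\|\,P\rangle]\!]\sim(X,B)$.*

## 5. Intensional full abstraction

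In Section 5.1 we arrange the states of a behaviour into a transition system. We show in Section 5.2 that each state is weakly bisimilar to a configuration, and deduce the theorem in Section 5.3. Section 5.4 treats other testing equivalences.

### 5.1. A transition system of states

Fix a behaviour $B$ on $X$.

**Definition 5.1.** A *run* is a pair $(u,\sigma)$, where $u$ is a closed-world trace from $X$ and $\sigma\in S_B(u)$. It is *initial* if $u$ is the identity trace.

There is a transition $(u,\sigma)\xrightarrow{\ell}(u',\sigma')$ when $u'$ is obtained from $u$ by attaching one closed-world sort and $\sigma'$ extends $\sigma$. The label $\ell$ is $\heartsuit$ if that sort is a tick, and $\tau$ otherwise.

**Lemma 5.2.** *We have $B\in\bot\!\!\!\bot_X$ iff all initial runs are in $\bot$.*

*Proof.* Restricting states to successive prefixes shows that the runs silently reachable from initial runs are exactly the unsuccessful ones. It thus suffices to show that an unsuccessful run $(u,\sigma)$ has a successful extension iff it is live.

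If it is live, a sequence of transitions ending in a tick provides the extension.

Conversely, consider a successful extension $\sigma'$ along $(w,\alpha)\colon u\to u'$. Transporting $\sigma'$ along the isomorphism $\alpha$, we may assume that $u'=u\bullet M_1\bullet\dots\bullet M_N$ and that $\sigma'$ extends $\sigma$.

Each $M_i$ is closed-world. Otherwise it would create an input, output or half-fork edge that is not a face of any synchronisation or fork event of $U'$, and closed-world traces have no such edges. Moreover, some $M_i$ is a tick, since $U'$ contains one and $U$ does not. The restrictions of $\sigma'$ up to the first tick show that $(u,\sigma)$ is live. ∎

### 5.2. Reading behaviours as processes

**Definition 5.3.** A *reading* of $B$ assigns to each node $p$ of $F(B)$, of arity $n$, a process $P_p$ over $n$. At each $p$, one of the following must hold.

**(S)** For some ordering of the summands,
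$$P_p=\sum_{\substack{p\xrightarrow{b}q\\ b\text{ a guard}}}b.P_q\quad+\sum_{p\xrightarrow{\pi^l_n}q,\ \ p\xrightarrow{\pi^r_n}q'}\tau.(P_q\mid P_{q'}).$$

**(P)** The edges leaving $p$ are exactly two, $p\xrightarrow{\pi^l_n}q$ and $p\xrightarrow{\pi^r_n}q'$, and $P_p=P_q\mid P_{q'}$.

Every behaviour has a reading: imposing (S) at all nodes is a guarded corecursive definition, and its sums are finite. Furthermore, $[\![C]\!]$ has a *tautological* reading, which assigns to each node the subprocess it came from in Definition 4.5.

**Definition 5.4.** Given a reading, the configuration of a run is
$$\Phi(u,\sigma)=\big\langle\,U(\star)\ \big\|\ P_{\sigma(x)}[\vec x]\ \text{ for $x$ a leaf of $F(U)$}\,\big\rangle .$$

**Lemma 5.5.** *Let $\xi$ be a run.*

1. *If $\xi\xrightarrow{\ell}\xi'$, then $\Phi(\xi)\xrightarrow{\ell}C'$ for some $C'$ with $C'\leadsto^*\Phi(\xi')$.*
2. *If $\Phi(\xi)\xrightarrow{\ell}C'$, then $\xi\xrightarrow{\ell}\xi'$ for some $\xi'$ with $C'\leadsto^*\Phi(\xi')$.*

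*Proof.* Let $\xi=(u,\sigma)$. By Proposition 4.3, extending $\sigma$ over an attachment amounts to choosing, independently for each new edge $x\xrightarrow{b}x'$, an edge $\sigma(x)\xrightarrow{b}q$ of $F(B)$. Up to the names of new agents and events, the transitions from $\xi$ are therefore given by the data in the table. The last column shows what replaces the processes of the consumed leaves in $\Phi(\xi')$. It is computed from the description of the representables in Section 3.1.

| Sort | Data | New processes |
|---|---|---|
| $b=\tau_n$ or $\heartsuit_n$ | a leaf $x$; an edge $\sigma(x)\xrightarrow{b}q$ | $P_q[\vec x]$ |
| $\nu_n$ | a leaf $x$; an edge $\sigma(x)\xrightarrow{\nu_n}q$; a new channel $c$ | $P_q[\vec x,c]$ |
| $\tau_{n,i,m,j,k}$ | leaves $x\ne y$ with $\vec x(i)=\vec y(j)$; edges $\sigma(x)\xrightarrow{\iota_{n,i}}q$ and $\sigma(y)\xrightarrow{o_{m,j,k}}q'$ | $P_q[\vec x,\vec y(k)],\ \ P_{q'}[\vec y]$ |
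| $\pi_n$ | a leaf $x$; edges $\sigma(x)\xrightarrow{\pi^l_n}q$ and $\sigma(x)\xrightarrow{\pi^r_n}q'$ | $P_q[\vec x],\ \ P_{q'}[\vec x]$ |

Now consider the transitions from $\Phi(\xi)$. Substitution acts on a sum one summand at a time. It turns $\iota_{n,i}.P_q$ into an input on $\vec x(i)$, which continues as $P_q[\vec x,d]$ on receiving $d$. It turns $o_{m,j,k}.P_{q'}$ into an output of $\vec y(k)$ on $\vec y(j)$, which continues as $P_{q'}[\vec y]$.

Hence the transitions that fire summands from the first sum in (S) are given by exactly the data of the first three rows. They have the same labels, and they lead to $\Phi(\xi')$.

Any other transition either fires a summand from the second sum in (S) or heats a process of the form (P). These transitions are silent, and are given by exactly the data of the last row. Under (P) the result is $\Phi(\xi')$. Under (S) the new process is $P_q[\vec x]\mid P_{q'}[\vec x]$, and one heating step leads to $\Phi(\xi')$. ∎

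**Proposition 5.6.** *For any reading and any run $\xi$, we have $\xi\approx\Phi(\xi)$.*

*Proof.* Let $\xi\mathrel{\mathcal R}C$ mean $C\leadsto^*\Phi(\xi)$. We check that $\mathcal R$ is a weak bisimulation.

If $\xi\xrightarrow{\ell}\xi'$, then Lemma 5.5(1) gives $C\leadsto^*\Phi(\xi)\xrightarrow{\ell}C'$ with $\xi'\mathrel{\mathcal R}C'$.

If $C\xrightarrow{\ell}C'$, apply Lemma 2.3. Either $\ell=\tau$ and $\xi\mathrel{\mathcal R}C'$, or $\Phi(\xi)\xrightarrow{\ell}D'$ with $C'\leadsto^*D'$. In the second case, Lemma 5.5(2) gives $\xi\xrightarrow{\ell}\xi'$ with $D'\leadsto^*\Phi(\xi')$, so $\xi'\mathrel{\mathcal R}C'$. ∎

### 5.3. Proof of the main theorem

Given a reading of $B$, let $K(B)$ be the set of configurations $\Phi(\xi)$ with $\xi$ initial. An initial run is a choice of one root over each agent, so $K(B)$ is a finite, possibly empty, set of configurations over $X(\star)$. For the tautological reading, $K([\![C]\!])=\{C\}$.

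**Corollary 5.7.** *For any readings of $B$ and $T$, the pair $(X,B)$ should pass $(Y,T)$ iff $X(\star)=Y(\star)$ and $C\mathbin{@}D\in\bot$ for all $C\in K(B)$ and $D\in K(T)$.*

*Proof.* Assume $X(\star)=Y(\star)$. The two readings together form a reading of $[B,T]$. An initial run of $[B,T]$ is a pair of initial runs $\xi$ of $B$ and $\eta$ of $T$, and its configuration is $\Phi(\xi)\mathbin{@}\Phi(\eta)$. We conclude by Lemma 5.2, Proposition 5.6 and invariance of $\bot$ under $\approx$. ∎

*Proof of Theorem 4.8.* We apply Corollary 5.7, using tautological readings for interpretations and arbitrary readings elsewhere.

(1) Suppose $C_1\sim C_2$, both over $\gamma$. Then $[\![C_i]\!]$ should pass $(Y,T)$ iff $Y(\star)=\gamma$ and $C_i\mathbin{@}D\in\bot$ for all $D\in K(T)$. This condition does not depend on $i$, so $[\![C_1]\!]\sim[\![C_2]\!]$.

Conversely, suppose $[\![C_1]\!]\sim[\![C_2]\!]$, with $C_1$ over $\gamma$. For $D$ over $\gamma$, the interpretation $[\![C_i]\!]$ should pass $[\![D]\!]$ iff $C_i$ is over $\gamma$ and $C_i\mathbin{@}D\in\bot$. For $D=\langle\gamma\,\|\,\heartsuit.0\rangle$ this holds when $i=1$, so $C_2$ is over $\gamma$ too. Letting $D$ vary gives $C_1\sim C_2$.

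(2) Let $P$ be the process given by Lemma 2.4 for $K(B)$. By that lemma and Corollary 5.7, $[\![\langle X(\star)\,\|\,P\rangle]\!]$ and $(X,B)$ should pass the same tests. ∎

### 5.4. Generalisation

The argument also yields the extension to other testing equivalences given in [5, §7.4]. Call a behaviour $B$ *definite* if it has exactly one root over each agent. It then has a single initial run $\xi_B$, and $K(B)$ is a singleton $\{C_B\}$.

Let $\mathcal P$ be any property of vertices of transition systems that is invariant under $\approx$. Define $\sim_{\mathcal P}$ on configurations by replacing $\bot$ with $\mathcal P$ in Definition 2.2. For definite $B$ and $B'$, let $B\sim_{\mathcal P}B'$ mean that they have the same channels and that, for every definite $T$ with these channels, $\xi_{[B,T]}\in\mathcal P$ iff $\xi_{[B',T]}\in\mathcal P$.

**Corollary 5.8.** *Theorem 4.8 holds for $\sim_{\mathcal P}$ and definite behaviours.*

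*Proof.* Proposition 5.6 gives $\xi_{[B,T]}\approx C_B\mathbin{@}C_T$, and every configuration $D$ equals $C_T$ for $T=[\![D]\!]$. Hence $B\sim_{\mathcal P}B'$ iff $C_B\sim_{\mathcal P}C_{B'}$. This gives the first clause. For the second, take $P=Q_{C_B}$ and use (2.1). ∎

In [5], $\mathcal P$ is evaluated on a graph whose vertices are definite behaviours. In our terms, each run $(u,\sigma)$ of $B$ gives an edge of that graph, labelled by its number of ticks. The edge leads to the behaviour $B'$ formed by the subtrees of $F(B)$ rooted at the nodes $\sigma(x)$, for $x$ a leaf. By Proposition 4.3, the extensions of $\sigma$ along a trace $w$ are the states of $B'$ over $w$. So relating $(u,\sigma)$ to $B'$ matches sequences of transitions between runs with edges of the graph, in both directions, and the two formulations agree.

## 6. Conclusion and future work

Intensional full abstraction for the sheaf model rests on one property of its traces: each agent has at most one parent and is consumed at most once. This makes views into paths and states into forest morphisms. Channel mobility then enters only through the third row of the table in Lemma 5.5.

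It would be interesting to see how far the method extends to other games presented by string diagrams, such as those of [3]. The argument of Section 4.1 uses the unique parent of each agent, so actions that merge agents would require a new idea.
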